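# A short construction of CTs for free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lyman's theorem that every rotationless outer automorphism of a free product is represented by a CT. The CT is assembled once, from the bottom up, out of irreducible train tracks.

## 1. Introduction

Let $F=A_1*\dots*A_n*F_k$ with the $A_i$ countable, and let $\mathscr A$ be the set of conjugacy classes of the $A_i$. As in [L], we exclude the decompositions $A_1$, $F_1$ and $C_2*C_2$.

**Theorem.** *Let $\varphi\in\mathrm{Out}(F,\mathscr A)$ be rotationless, and let $\mathscr C$ be a nested sequence of $\varphi$-invariant free factor systems. Then $\varphi$ is represented by a CT whose filtration realizes $\mathscr C$.*

For free groups this is due to Feighn and Handel [FH, Theorem 4.28], building on [BH] and [BFH]. In general it is the main theorem of Lyman [L]. Hers is the only proof I know, and it is the one cited in recent applications such as [CHHL]. Both proofs start with a relative train track map and repair it by sliding, tree replacement, collapsing and folding, restarting when one repair undoes another.

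What is new here is the proof. It is simpler in four ways.

1. Nothing is repaired: once a stratum has been built, it never changes.
2. A short induction (Lemma 3) produces the principal automorphisms we need. It replaces Martino's classification of boundary fixed points, the theory of attracting laminations, and the theory of Nielsen classes. It also avoids the hypothesis that the map has a rotationless iterate, which appears in Lyman's comparison of rotationless maps and automorphisms.
3. The axiom on exponentially growing Nielsen paths follows from minimizing the number of edges and counting volume (Proposition 7).
4. The six-step analysis of non-exponentially growing edges becomes Lemma 11. Its hardest case reduces to the basic train track lemma once the edge is given a suitable length.

Besides standard facts on trees and free products, we use only the existence of irreducible train tracks. This is a special case of the relative train track theorem, which [L] also assumes.

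**Train track theorem** ([FM, Theorem 8.24]; see also [BH], [CoT], [L2]). *Let $\psi$ be an outer automorphism of a free product $B$, and let $\mathscr B$ be a maximal proper $\psi$-invariant free factor system. Then $\psi$ has a topological representative on a minimal metric $B$-tree with trivial edge stabilizers and vertex groups $\mathscr B$, whose $k$th iterate stretches every edge injectively by $\lambda^k$, for some $\lambda\ge1$ and all $k$.*

Several ideas are borrowed. Lemmas 1, 2 and 4 adapt arguments from [BH], [BFH] and [L]. Comparing volume with the length of a Nielsen path comes from [BH], the commuting lifts in Lemma 11 from [BFH], and changing the marking from [FH]. Dihedral pairs are Lyman's. Mutanguha [M] uses blow-ups along a sequence of irreducible train tracks to construct limit pretrees.

## 2. Definitions

We state the definitions of [L] in the Bass–Serre tree.

### Trees and lifts

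A *splitting* is a minimal cocompact action on a simplicial tree, without inversions, with trivial edge stabilizers and with the $A_i$ elliptic. Its nontrivial vertex stabilizers are *free factors*, and their conjugacy classes form a *(free factor) system*. Unlike [L], we list the peripheral members of a system. A splitting with system $\mathscr A$ is a *Grushko tree*.

A free factor is *peripheral* if it is conjugate to some $A_i$, *elementary* if its own Grushko tree is a line (so it is $\mathbb Z$ or $C_2*C_2$), and *large* otherwise. Free factors are malnormal. A system induces a system on each free factor by intersection (Kurosh). Chains of systems have bounded length.

Let $\Gamma=F\rtimes_\Phi\mathbb Z$, where $\Phi$ represents $\varphi$. The *degree* of an element is its image in $\mathbb Z$, and a *lift* is an element of positive degree. Lifts of degree $k$ correspond to automorphisms representing $\varphi^k$.

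A topological representative of $\varphi$ is an extension of the $F$-action on a Grushko tree to the monoid of elements of degree $\ge0$, in which degree-one lifts send vertices to vertices and edges linearly onto nondegenerate segments. Lifts are quasi-isometries, so they have *bounded cancellation*: the image of $[x,y]$ stays uniformly close to $[ax,ay]$.

For $a$ of degree one, the *iterates* of $[x,y]$ are the segments $[a^kx,a^ky]$. Up to translation they do not depend on $a$. The segment *splits* at $z$ if $a^kz\in[a^kx,a^ky]$ for all $k\ge0$. We write splittings with dots. A turn is *illegal* if some lift identifies its two directions.

A point or direction is *periodic* if some lift fixes it. A *Nielsen path* is a nondegenerate segment whose endpoints are fixed by one lift. It has *period one* if that lift can be taken of degree one. An *iNp* is a Nielsen path that is not a concatenation of two others. These are Lyman's "almost periodic" directions and "periodic almost Nielsen" paths.

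Since $F$ acts freely on directions, and lifts permute the nontrivial vertex stabilizers, we have:

- **(F1)** Lifts of equal degree that agree on a direction are equal. So lifts fixing a common direction have a common power.
- **(F2)** Lifts permute the periodic points and the periodic directions bijectively, so $\Gamma$ acts on these sets. Every vertex, and every direction at a vertex, has a periodic iterate.
- **(F3)** Two distinct directions forming an illegal turn lie in different $F$-orbits.

### Rotationless automorphisms

The boundary $\partial F$ consists of the ends of a Grushko tree and its vertices with infinite stabilizer. The group $\Gamma$ acts on it by homeomorphisms [GH]. A fixed end $\xi$ of a lift $b$ is a *repeller* if all points near $\xi$ converge to $\xi$ under iteration of $b^{-1}$. Let $\mathrm{Fix}_N(b)$ be the set of all other fixed points in $\partial F$, and let $\mathrm{Per}_N(b)=\bigcup_k\mathrm{Fix}_N(b^k)$.

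A lift $b$ is *principal* if $\mathrm{Fix}_N(b)$ has at least three points, or has two points that bound neither an axis nor a generic leaf of an attracting lamination. All we need about axes and generic leaves is that they are birecurrent lines.

Let $\mathcal P$ be the set of principal lifts of degree one. It is invariant under conjugation by $F$. That $\varphi$ is *rotationless* means:

- **(R1)** Every principal lift is a power of an element of $\mathcal P$.
- **(R2)** Elements of $\mathcal P$ with a common power are equal. Hence if $c\in F$ commutes with a power of $a\in\mathcal P$, it commutes with $a$.
- **(R3)** Every $a\in\mathcal P$ fixes $\mathrm{Per}_N(a)$ pointwise.

Call a direction *good* if an element of $\mathcal P$ fixes it.

### CTs

Consider a representative with an invariant filtration $\varnothing=G_0\subset\dots\subset G_m$ whose strata $H_r$ are zero, exponentially growing (EG) or non-exponentially growing (NEG). It is a *relative train track* if, for each EG stratum $H_r$, lifts preserve these three classes:

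- directions in $H_r$;
- nondegenerate segments in $G_{r-1}$ with endpoints in $H_r$;
- segments in $G_r$ with no illegal turn in $H_r$.

Each of our NEG strata will consist of periodic edges or of one orbit of *hairs*. A hair is an edge $E=[x,v]$ together with a degree-one lift $h$ such that $h(E)=Eu$, where the *suffix* $u$ is nondegenerate and lower.

A hair is *linear* if $u$ is a closed Nielsen path. This means that $h=ga$, where $a$ fixes $v$ and commutes with $g\in F$. If $g=w^d$, we write $u=w^d$.

A *dihedral pair* consists, in the quotient graph, of two fixed or swapped edges joining a *center* with trivial group to two valence-one vertices with group $C_2$. Let $\alpha,\beta$ be its two loops of order two at the center, and put $w=\alpha\beta$. A hair that ends at the center of a swapped pair and has its suffix in the pair is *dihedral linear*.

An *exceptional path* is a path $Ew^p\bar E'$, where $E,E'$ are linear with suffixes $w^d,w^{d'}$ for a root-free $w$, or dihedral linear with suffixes $w^d\alpha,w^{d'}\alpha$. In both cases $d$ and $d'$ must have the same sign.

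A segment in a zero stratum is *taken* if it is a maximal such subsegment of an iterate of an edge of an irreducible stratum. A segment is *completely split* if it splits into *terms*: edges of irreducible strata, iNps, exceptional paths, and maximal taken segments.

A periodic point is *principal* unless it has exactly two periodic directions in the tree and one of the following holds:

- **(P1)** both lie in one EG stratum, and the point is not an endpoint of a Nielsen path;
- **(P2)** the point is on a line of periodic edges, all of whose points have exactly two periodic directions.

A relative train track is a **CT** if it satisfies the following axioms, where graph-theoretic words refer to the quotient.

1. *(Rotationless)* Principal vertices, and periodic directions at them, are fixed by degree-one lifts. A degree-one lift fixing such a direction fixes every direction at that vertex that is fixed by one of its powers.
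2. *(Completely Split)* Edges of irreducible strata and taken segments have completely split images.
3. *(Filtration)* No periodic system lies strictly between those of consecutive filtration elements. The core of $G_r$ is a filtration element unless $H_r$ is the lower edge of a fixed dihedral pair, in which case $G_{r\pm1}$ are their own cores.
4. *(Vertices)* Every iNp has period one and joins principal vertices. The terminal vertex of a hair is fixed by a degree-one lift. It is either principal or the center of a dihedral pair containing the suffix.
5. *(Periodic Edges)* A periodic edge outside the dihedral pairs is fixed and has principal endpoints. If it forms $H_r$, is not a loop, and has an endpoint with trivial group, then $G_{r-1}$ is its own core and contains that endpoint.
6. *(Zero Strata)* Zero strata occur in runs between an irreducible stratum and an EG stratum $H_r$, where $G_r$ has no contractible component. Each is a component of $G_{r-1}$ whose edges are taken by iterates of $H_r$. Its vertices lie in $H_r$ and meet no further stratum.
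7. *(Linear Edges)* Linear and dihedral linear edges have suffixes $w^d$ and $w^d\alpha$ respectively, with $w$ root-free. Distinct ones with the same axis have the same closed path $w$ and different exponents.
8. *(NEG Nielsen Paths)* Every iNp of NEG height has the form $Ew^p\bar E$, with $E$ linear or dihedral linear.
9. *(EG Nielsen Paths)* If $\rho$ is an iNp of EG height $r$, then the map on $G_r$ is, up to tightening, a sequence of proper extended folds of $\rho$, followed by folds of lower edges, followed by an isomorphism.

In axiom 9, suppose the two halves of $\rho$, read from its illegal turn, begin with $E_1\gamma E_3$ and $E_2$. Here $E_i\subset H_r$, the segment $\gamma$ is lower, and the image of $E_1$ is a proper initial segment of that of $E_2$. The *proper extended fold* identifies $E_1\gamma$ with the initial part of $E_2$ that has the same tightened image.

*Remark.* In graph-of-groups notation, whether a closed path is Nielsen "on the nose" depends on how the map is normalized at the base vertex. Our definition of linear is the form that does not depend on this choice. Lyman's proof uses it in this form too: she characterizes linear edges by commutation of $h$ with a translation.

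## 3. Irreducible train tracks

Let $B$ be a large free factor whose conjugacy class is periodic. Let $T$ be given by the train track theorem for the restriction of a power of $\varphi$ to $B$. When discussing $T$, we consider only the lifts that act on it. Since $B$ is large, $T$ is not a line.

The *volume* of a splitting is the total length of its quotient. Suppose a twisted equivariant map between splittings stretches all edges by $\lambda$. It is onto, so the target volume is at most $\lambda$ times the source volume. Since edge stabilizers are trivial, equality holds exactly when the map is injective. Thus lifts are isometries of $T$ if $\lambda=1$, and there is an illegal turn if $\lambda>1$.

If $\lambda>1$, the transition matrix is irreducible. Indeed, by maximality of $\mathscr B$, a proper invariant subgraph has bounded components, and these cannot contain all iterates of an edge. Consequently every vertex has a legal turn. Also, if there are $e$ orbits of edges, any two edge lengths have ratio at most $\lambda^e$.

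**Lemma 1.** *Let $\lambda>1$.*

(a) *Every segment has an iterate that splits into legal segments and iNps.*

(b) *An iNp consists of two legal legs of equal length, meeting in an illegal turn at its tip. Interior points equidistant from the tip are identified by some lift.*

(c) *A segment whose endpoints are fixed by $b$ is a concatenation of iNps whose end directions are fixed by $b$.*

*The lemma uses neither minimality nor irreducibility.*

*Proof.* The number of illegal turns in the iterates of a segment does not increase, so we may assume it is constant. Then no maximal legal piece ever cancels completely.

The points eventually cancelled at a given illegal turn form two legs of equal length. This length is at most $C\sum_{k\ge1}\lambda^{-k}$, where $C$ is a cancellation constant. Call the closure of these legs a *hinge*. Endpoints of hinges are never cancelled, so the segment splits into hinges and legal segments. Iterates of hinges are hinges.

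The *word* of a hinge is the pair of sequences of edge orbits met by its legs. There are finitely many words. We claim that hinges with the same word have late iterates that are translates of each other.

By (F3), the tip of the $k$th iterate occurs where the orbit sequences of the images of the two legs first differ. So the word determines all the cancellation lengths, and hence the leg length. For large $k$, each leg of the $k$th iterate lies in the image of the last, possibly partial, edge of the original leg. The word therefore determines each leg up to translation. By (F3), only one translate of the second leg makes an illegal turn with the first. This proves the claim.

Two iterates of any hinge have the same word, so some iterate is a Nielsen path. It is indivisible, because every Nielsen path contains an illegal turn. This proves (a).

For a segment fixed by $b$, the number of illegal turns is constant from the start, and there are no legal pieces because these would grow. This gives (b) and (c). ∎

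If $\lambda>1$ and $b$ fixes a direction, iterating a germ of that direction gives a legal ray, its *eigenray*. The eigenray of an end direction of an iNp follows one leg and leaves the iNp at the tip.

**Lemma 2.** *Let $b$ be a continuous self-map of a simplicial tree with no fixed point. There is a unique end $\xi_b$ towards which every segment $[y,by]$ starts. Some orbit $y,by,b^2y,\dots$ runs monotonically along a ray to $\xi_b$.*

*Proof.* The direction from $y$ to $by$ orients every edge. By continuity, exactly one edge points out of each vertex. So all edges point to a single end.

Let $R=[y_0,\xi_b)$, and let $y_1$ be the projection of $by_0$ to $R$. Every point of $R$ beyond $y_1$ is the image of an earlier point of $R$. Pulling a point back repeatedly, we must reach $[y_0,y_1]$, since otherwise we converge to a fixed point. So arbitrarily long orbits in $R$ start in $[y_0,y_1]$. Compactness gives an infinite one. It is increasing and cannot converge in $R$. ∎

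We call the segments $[b^iy,b^{i+1}y]$ of such an orbit its *blocks*.

## 4. Consequences of being rotationless

Write $\partial D\subset\partial F$ for the boundary of a free factor $D$. We have $\partial D\cap\partial D'=\partial(D\cap D')$. Indeed, a ray in both minimal subtrees contains infinitely many edges lying in one $D$-orbit and one $D'$-orbit, and hence in one $(D\cap D')$-orbit. In particular, distinct conjugates of $D$ have disjoint boundaries.

Blowing up the vertices of $T$ to Grushko trees shows that $\partial B$ consists of the ends of $T$ and the boundaries of its vertex groups. Let $\pi$ send each point of $\partial B$ to the corresponding end or vertex. This map commutes with lifts. We make two observations.

**(B1)** If $\pi\xi_-$ is a vertex and $\pi\xi_+\ne\pi\xi_-$, then the line from $\xi_-$ to $\xi_+$ is not birecurrent. It crosses an edge of $T$, but crosses no translate of that edge near $\xi_-$.

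**(B2)** Suppose a $b$-orbit runs along a ray of $T$ to $\xi$, and either $\lambda=1$ or the block lengths tend to infinity. Then $\xi\in\mathrm{Fix}_N(b)$. Indeed, $\xi$ has arbitrarily small forward invariant neighborhoods among the ends of $T$ (by bounded cancellation if $\lambda>1$). So no other end converges to $\xi$ under $b^{-1}$, and $\xi$ is not isolated. In particular, this applies to eigenrays.

Call a periodic point of $T$ *$T$-principal* if $\lambda=1$, or it has at least three periodic directions, or it is an endpoint of an iNp. Vertices with infinite stabilizer are $T$-principal.

**Lemma 3.** *Let a lift $b$ normalize an infinite free factor $B$.*

(a) *$\mathrm{Per}_N(b)$ meets $\partial B$.*

(b) *Suppose $B$ is large and $b$ fixes a direction $d$ at $x\in T$. Then there are $\xi_\pm\in\mathrm{Per}_N(b)\cap\partial B$ such that the geodesic from $\pi\xi_-$ to $\pi\xi_+$ is legal and contains $d$. If $x$ is $T$-principal, then a power of $b$ is principal.*

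*Proof.* We induct on the Kurosh rank of $B$, freely replacing $b$ by powers. The peripheral case holds by definition.

If $B$ is elementary, we may assume that $b$ commutes with a hyperbolic $w\in B$. If the endpoint $w^+$ is a repeller, its basin is a $w$-invariant neighborhood of $w^+$, so it contains every point except $w^-$. Hence $w^+$ and $w^-$ are not both repellers.

Now let $B$ be large. We prove (b) first.

Suppose $\lambda=1$. If $T$ is locally finite, a power of $b$ fixes a large ball and so centralizes $B$. Then the perfect set $\partial B$ lies in $\mathrm{Fix}_N$ of that power, which gives (b). Otherwise, on each side of $d$ take a nearest vertex with infinite stabilizer. A power of $b$ fixes both. Induction gives $\xi_\pm$ in the boundaries of their stabilizers, and (B1) shows that a power of $b$ is principal.

Suppose $\lambda>1$, and let $\xi_+$ be the end of the eigenray of $d$. If $x$ has infinite stabilizer, use induction and (B1) as before. Otherwise $x$ has a second periodic direction, whose eigenray gives $\xi_-$. If there are three periodic directions, we get three points of $\mathrm{Per}_N(b)$.

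It remains to treat an iNp $[x,y]$. A power of $b$ fixes it, and we may assume that $y$ also has finite stabilizer. Then eigenrays leave $[x,y]$ at $x$, at $y$ and at the tip, again giving three points.

For (a), choose $T$ for a power of $b$. If $b$ fixes a point of $T$, use induction when its stabilizer is infinite, and (b) otherwise.

If $b$ fixes no point, take the orbit given by Lemma 2. By (B2) and Lemma 1, we may assume that a block is a concatenation of iNps. By (F2), its images under all $b^i$, $i\in\mathbb Z$, form a line. Let $\zeta$ be the end of an eigenray leaving this line at the tip of an iNp. Then $b^i\zeta$ tends to $\xi_b$ as $i\to\infty$, and to the other end of the line as $i\to-\infty$. So $\xi_b$ is not a repeller. ∎

**Lemma 4.** *There is a $T$-principal point.*

*Proof.* We may assume that $\lambda>1$ and that there are no iNps. Extend an illegal turn to a segment with two legal legs, long enough that neither ever cancels completely. By Lemma 1, some iterate is legal. Where the images of the legs separate, there are three directions forming pairwise legal turns. Iterate until they are periodic. ∎

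**Proposition 5.** *Every periodic conjugacy class of non-peripheral free factors is $\varphi$-invariant.*

*Proof.* First let $C$ be elementary and periodic. Take a minimal periodic free factor $B\supsetneq C$, and a maximal proper periodic system of $B$ carrying $C$. Then $C$ stabilizes a vertex of the corresponding $T$. Apply Lemma 3(b) and (R1) to a periodic direction at that vertex. We get $a\in\mathcal P$ with a power that normalizes $C$, and so with a power that commutes with a hyperbolic $w\in C$. By (R2), $a$ commutes with $w$. Hence it normalizes $C$, the stabilizer of $\{w^\pm\}$.

Now let $B$ be large and periodic, and induct on its rank. Take a maximal proper periodic system $\mathscr B$ of $B$, with tree $T$. Lemmas 3 and 4, with (R1) and (R3), give $a\in\mathcal P$ fixing points $\xi_\pm\in\partial B$ with $\pi\xi_-\ne\pi\xi_+$.

The intersections of $B$ with the conjugates of $aBa^{-1}$, together with the remaining peripheral groups, form a periodic system of $B$. By induction it carries $\mathscr B$. It differs from $\mathscr B$, because $\xi_\pm\in\partial(B\cap aBa^{-1})$. So it is $\{B\}$. Comparing ranks, $B$ is conjugate to $aBa^{-1}$. ∎

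From now on, $T$ is a train track for $\varphi|_B$ itself.

**Proposition 6.** *If $a\in\mathcal P$ and a power of $a$ fixes a direction of $T$, then so does $a$. Periodic directions at $T$-principal points are good, and all iNps have period one.*

*Proof.* By (R3), $a$ fixes the points $\xi_\pm$ of Lemma 3(b). Since $aBa^{-1}$ is conjugate to $B$, it follows that $a$ normalizes $B$ and acts on $T$. It maps the legal geodesic from $\pi\xi_-$ to $\pi\xi_+$ to itself, preserving the order. All periodic points of such a map are fixed. The remaining statements follow from Lemma 3(b) and (R1). ∎

## 5. Choosing the train track

Suppose $\lambda>1$, and let $\rho$ be an iNp with endpoints at vertices. Let $E_1,E_2$ be the first edges of its legs, read from the tip, with $|E_1|\le|E_2|$. *Folding $\rho$* equivariantly identifies $E_1$ with the initial segment of $E_2$ of the same length. The fold is *proper* if $|E_1|<|E_2|$.

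**Proposition 7.** *We can choose $T$ so that one of the following holds.*

- *$\lambda=1$ and there is one orbit of edges.*
- *$\lambda>1$ and all points fixed by degree-one lifts are vertices. Moreover, a degree-one lift $a$ fixing an iNp $\rho$ is a sequence of proper folds of $\rho$ followed by a simplicial isomorphism. In particular, if there is an iNp, then all vertices are periodic.*

*Proof.* If $\lambda=1$, every orbit of edges is invariant by Proposition 6. Collapse all orbits but one. By maximality, the system $\mathscr B$ does not change.

Let $\lambda>1$. Subdividing at finitely many orbits of points makes all fixed points of degree-one lifts vertices. Among the train tracks with this property, choose $T$ with the fewest orbits of edges. Let $\rho=[x,y]$ be an iNp fixed by $a$, with legs of length $L$. We first show that folding $\rho$ gives another train track $T'$ with this property.

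*The edges $E_1,E_2$ lie in different orbits.* By (F3), we need only exclude $E_2=c\bar E_1$. Such a $c$ is hyperbolic. But by Lemma 1(b), some lift $b$ identifies the two midpoints, which makes $bcb^{-1}$ elliptic.

*The lifts descend to $T'$.* The $a$-images of the legs consist of a common segment of length $(\lambda-1)L$, followed by the legs themselves. If $a(E_1)$ lies in the common segment, then $a$ factors through the fold. Otherwise $a(E_1)$ contains $E_1$, so $\lambda|E_1|\ge(\lambda-1)L+|E_1|$. Then $E_1,E_2$ are the whole legs, and $a$ sends identified points to equal or identified points.

*The tree $T'$ is a train track for $\mathscr B$.* The fold is injective on legal segments. So $T'$ has no leaves, and iterates stretch its edges injectively. Its edge stabilizers are trivial. Its system is proper, is invariant and carries $\mathscr B$, so it equals $\mathscr B$.

*Fixed points in $T'$ are vertices.* A non-vertex point of $T'$ has either one preimage, or two that some lift identifies. A degree-one lift fixing the point would therefore fix a preimage, which is not a vertex.

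A non-proper fold would reduce the number of edge orbits. So we can fold $\rho$ forever, and every fold is proper and hence bijective on vertices. Let $T^n$ be the resulting trees, with volumes $V_n$ and leg lengths $L_n$, and put $V=V_0$.

Each fold subtracts $|E_1|$ from both $V_n$ and $L_n$. Since ratios of edge lengths are uniformly bounded, $V_n\to0$. Thus the constant $V_n-L_n=V-L$ is at most $0$.

If $a$ factors through $T^n$, then $\lambda V_n\ge V$. So there is a largest such $n$, say $N$. The induced map $T^N\to T$ identifies initial segments of the legs of length $s=L_N-L/\lambda$. By maximality of $N$, these are shorter than the first edges. Identifying them gives a tree of volume
$$V_N-s=(V-L)+L/\lambda\le V/\lambda .$$
The induced map from this tree to $T$ is therefore bijective, and it sends vertices to vertices. If $s>0$, this tree has one more orbit of vertices than $T$, which is impossible. So $s=0$, and $T^N\to T$ is a simplicial isomorphism. ∎

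## 6. The construction

Extend $\mathscr C$ to a maximal chain of periodic systems
$$\mathscr A=\mathscr F_0\sqsubset\dots\sqsubset\mathscr F_M=\{F\}.$$
By Proposition 5, all their non-peripheral members are invariant. By maximality, $\mathscr F_j$ has exactly one new member $B_j$. For each large $B_j$, choose $T_j$ as in Proposition 7, relative to $\mathscr F_{j-1}$. Call $a\in\mathcal P$ *attaching* if an $F$-conjugate of it fixes a direction in some $T_j$.

We build forests $K_0\subset\dots\subset K_M$ on which the lifts act. The components of $K_j$ are Grushko trees, one for each subgroup in the conjugacy classes of $\mathscr F_j$. Thus $K_0$ consists of isolated points.

At step $j$ we describe the component for $B=B_j$ and extend equivariantly. Degree-one lifts send each new edge linearly onto the segment between the images of its endpoints. EG edges keep their lengths from $T_j$, and all other edges have length 1. A *stage* is a filtration element together with the isolated peripheral vertices.

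We use three facts about the stages already built. They are proved by induction in §7.

- If $h\in\mathcal P$ fixes a point of a component, then it fixes a vertex of it (Lemma 8).
- If $h\in\mathcal P$ preserves a component $Y$ but fixes no point of it, Lemma 10 provides a vertex $v\in Y$. To *attach a hair to $Y$ from $x$* is to add the orbit of an edge $E=[x,v]$. Here $x\notin Y$ is either an old vertex fixed by $h$, or a new vertex with trivial stabilizer that we declare fixed by $h$. Then $h(E)=E\cdot[v,hv]$ is completely split.
- Every segment joining vertices has a completely split iterate (Lemma 11).

### Case A: $B$ is elementary

Suppose an attaching lift $a$ centralizes $B$. Add the Grushko line of $B$, with one orbit of edges, and let $a$ act on it trivially.

This always applies if $B\cong\mathbb Z$. For then $B$ is conjugate to a vertex group of a later $T_i$, so an attaching lift normalizes $B$ by Proposition 6, and centralizes it by (R2).

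Otherwise $B=C_2*C_2$. Its automorphisms act isometrically on its Grushko line. Add this line, subdivided at the midpoints of its edges, as a dihedral pair.

### Case B: $B$ is large and $\lambda=1$

An edge of $T_j$ is fixed by some $h\in\mathcal P$. Its endpoints correspond to components $Y,Y'$ of $K_{j-1}$, both preserved by $h$.

- If $h$ fixes vertices in both, join them by an edge.
- If $h$ fixes a vertex $x$ in just one, attach a hair to the other from $x$.
- If $h$ fixes a point in neither, attach a hair to $Y'$ from a new vertex $x$, and then a hair to $Y$ from $x$.

In the last case, the first orbit of hairs creates no fixed point of $h$ in the enlarged $Y$. Such a point would be $cx$, where $cY'=Y$ and $c$ commutes with $h$. Then $c$ is a stable letter for $T_j$, and adding $\langle c\rangle$ to $\mathscr F_{j-1}$ contradicts maximality of the chain.

### Case C: $B$ is large and $\lambda>1$

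We replace each vertex $z$ of $T=T_j$ by a tree $Y_z$, and attach each direction $d$ at $z$ to a vertex $p(d)\in Y_z$.

*Vertices with nontrivial stabilizer.* Let $Y_z$ be the corresponding component of $K_{j-1}$. If it is a point, there is no choice. Otherwise, treat the orbits of periodic directions $d$ at such vertices one at a time. By Proposition 6, some $h\in\mathcal P$ fixes $d$. Let $p(d)$ be a vertex of $Y_z$ fixed by $h$. If there is none, enlarge $Y_z$ by attaching a hair from a new vertex, and use that vertex.

Extend $p$ equivariantly. If $d$ is not periodic, choose a lift $a$ with $ad$ periodic, and set $p(d)=a^{-1}p(ad)$ using (F2).

*Vertices with trivial stabilizer.* If some iterate $az$ has nontrivial stabilizer, call directions $d,d'$ at $z$ equivalent when $p(ad)=p(ad')$. If there is no such iterate, call all directions at $z$ equivalent. Let $p(d)$ be the class of $d$. These classes are the vertices of $Y_z$, and lifts act on them through their action on directions. For all lifts $a$, and all directions $d,d'$ at a common vertex of $T$, we now have
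$$a\,p(d)=p(ad),\qquad p(d)=p(d')\iff p(ad)=p(ad').\tag{$*$}$$

Join the classes $p(d)$ and $p(d')$ when an iterate of an edge crosses the turn $(d,d')$, and let $Y_z$ be a spanning tree of the resulting graph.

This graph is connected. Indeed, if there is more than one class, then $z$ is not periodic, so a lift $a$ of large degree sends no vertex to $z$. By minimality, every component of $T\setminus\{z\}$ contains the $a$-image of a vertex. The image of an edge path joining two such vertices passes through $z$ only inside images of edges.

The new strata are, in order:

1. the hairs;
2. the nondegenerate trees $Y_z$ with trivial stabilizer, as zero strata, ordered so that each maps lower;
3. the edges of $T$, as an EG stratum $H_r$.

By $(*)$, images of edges of $H_r$ begin and end in $H_r$, and lower segments joining attaching points never collapse. Also by $(*)$, a segment has no illegal turn in $H_r$ exactly when its projection to $T$ is legal. So the relative train track conditions hold. A lift fixes an interior point of an edge of $H_r$ exactly when it does so in $T$, and this point is unique.

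*Choosing the marking.* The images of edges of $H_r$, and of segments joining vertices in the zero strata, meet the trees $Y_z$ with nontrivial stabilizer in finitely many orbits of segments $[p(d),p(d')]$. Choose $N$ such that their $N$th iterates are completely split, and choose a degree-one lift $t$ normalizing $B$.

Before gluing, let each $\gamma$ act on $T$ as $t^{-N}\gamma t^N$ did, and replace $p$ by $t^Np$ at the vertices with nontrivial stabilizer. This preserves $(*)$ and replaces those segments by their $N$th iterates. It does not change the set of attaching lifts, because $t^Nat^{-N}$ is $F$-conjugate to $a$ when $a$ has degree one. Now (Completely Split) holds for the new strata.

This completes the construction. Call a vertex an *anchor* if it is one of the following:

- the initial vertex of a hair;
- an endpoint of a periodic edge outside the dihedral pairs;
- a vertex $p(d)$ from Case C, where $d$ is a periodic direction at a $T_j$-principal point.

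Every anchor has a good direction.

## 7. The induction

We prove the next four lemmas together, one stratum at a time. In every stage the image of a term is completely split, so iterates of completely split segments are completely split.

If $H_r$ is NEG, lifts act by automorphisms on the forest obtained from $G_r$ by collapsing all lower edges. So edges of $H_r$ never cancel. A segment of height $r$ therefore splits at the ends of its periodic edges of height $r$, and at the initial vertices of its hairs of height $r$.

**Lemma 8.** *Let $a\in\mathcal P$. If a power of $a$ fixes a direction or a non-isolated point of a stage, then so does $a$. If $a$ fixes a point of a component, it fixes a vertex of it.*

*Proof.* A periodic direction is good, or EG, or in a dihedral pair. In the first case use (F1) and (R2). In the second use Proposition 6. In the third, a power of $a$ fixes the dihedral line pointwise and so centralizes its stabilizer, and then so does $a$, by (R2).

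For a point with infinite stabilizer use (R3). At any other point, a further power fixes a direction.

Finally, $a$ fixes no interior point of a hair, a zero edge or an EG edge. If it fixes an interior point of a periodic edge, it fixes the whole edge. ∎

**Lemma 9.** *A segment whose endpoints are fixed by a lift $b$ is a concatenation of iNps and possibly partial periodic edges, with end directions fixed by $b$. Each iNp either comes from an iNp of some $T_j$, or is $Ew^p\bar E$ with $E$ linear or dihedral linear. It has period one, its endpoints are anchors, and its end directions are good.*

*Proof.* Induct on the height $r$, which cannot be that of a zero stratum. If $H_r$ is EG, project to $T_j$ and use Lemma 1(c), Proposition 6 and $(*)$. If $H_r$ is NEG, split the segment as above. The splitting points are fixed by $b$.

It remains to consider pieces $E\gamma$ and $E\gamma\,\overline{cE}$, where $E$ is a hair attached to $Y$ with lift $h$, and $\gamma\subset Y$. By (F1), $b$ is a power of $h$. By Lemma 8, $h$ has no periodic point in $Y$, which excludes $E\gamma$.

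In the other case, $c\ne1$ preserves $Y$ and commutes with $b$. By (R2) it commutes with $h$, so it fixes $\xi_h$. By Lemma 10, applied when $E$ was attached, $E$ is linear or dihedral linear and $c=w^p$. ∎

**Lemma 10.** *Let $h\in\mathcal P$ preserve a component $Y$ of a stage without fixing a point of it. There is a vertex $v$ whose orbit $v_i=h^iv$ runs along a ray $R$ to $\xi_h$, with completely split blocks, all of the same height. It is an anchor, or the center of a dihedral pair whose line contains $R$.*

*The resulting hair is linear or dihedral linear exactly when $\xi_h$ has nontrivial stabilizer in $F$. The vertices $v$ can be chosen so that (Linear Edges) holds, and so that the initial vertices of any two such hairs with the same end are joined by an exceptional path.*

*Proof.* Let $\ell$ be least such that $h$ preserves a component $Z\subset Y$ of $G_\ell$. Then $h$ has no fixed point in the tree obtained by collapsing the lower edges of $Z$.

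If $H_\ell$ is NEG, $h$ translates an axis in this tree. Let $v$ be the initial vertex, in $Z$, of an edge on the axis.

If $H_\ell$ is EG, apply Lemmas 2 and 1 in the collapsed tree. Some late block splits at a vertex, where the forward direction $d$ has all its iterates $h^id$ on the ray. Let $v=p(d)$.

In both cases the orbit of $v$ runs along a ray $R\subset Z$. By minimality of $\ell$, every block of any such orbit in $Z$ has height $\ell$. By Lemma 11, we may assume that the blocks are completely split.

*Suppose $\xi_h$ has trivial stabilizer.* Then $R$ is not contained in the line of a dihedral pair. So it has a term that is neither in a zero stratum nor an edge of a dihedral pair. If this term is not an EG edge, one of its endpoints is an anchor. If it is an EG edge, then every edge orbit of its stratum occurs as a later term, and one of these has an anchor as an endpoint by Lemma 4. Replace $v$ by this anchor.

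*Suppose $\xi_h$ has nontrivial stabilizer.* The stabilizer is generated by a root-free hyperbolic element $w$. Since $h$ fixes $\xi_h$, it commutes with $w$. The ray $R$ eventually lies in the axis of $w$, so for large $i$ some lift $b=w^{-n}h^m$ fixes $v_i$ and $wv_i$. By Lemma 9, the axis is a concatenation of periodic edges and iNps fixed by $b$.

If the axis is not the line of a dihedral pair, one of these pieces starts at an anchor in a good direction. Take this anchor as $v$, and let $a\in\mathcal P$ fix the direction. By (F1) and (R2), $a$ commutes with $w$. Then $ha^{-1}$ centralizes $w$, so $h=w^da$ with $d\ne0$. The suffix $w^d$ is a Nielsen path, and it is completely split by Lemma 9.

If the axis is the line of a dihedral pair, $h$ translates it. Take $v$ to be a center, and name $\alpha,\beta$ so that $R$ begins with $\beta$. The suffix is $w^d$ if the pair is fixed and $w^d\alpha$ if it is swapped, with $d<0$.

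Conversely, the ray of a linear or dihedral linear edge lies in an axis, so its end has nontrivial stabilizer.

*Normalization.* When the stabilizer is nontrivial, the choices of $v$ and $a$ depend only on the axis, so we can reuse them. If an earlier hair has a translate with the same end $\xi_h$, use the choices for that translate. Failing this, do the same if an earlier hair has a translate with the same axis.

Hairs with the same end then have terminal vertices in one $\langle w\rangle$-orbit and exponents of the same sign. So their initial vertices are joined by an exceptional path. The new exponent differs from each earlier one, since otherwise $h$ would fix the initial vertex of an earlier hair, which lies in $Y$. ∎

**Lemma 11.** *Every segment joining vertices of a stage has a completely split iterate.*

*Proof.* Induct on the height $r$. Late iterates of vertices are periodic, so they lie outside the zero strata. It therefore suffices to treat the pieces of a splitting separately.

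If $H_r$ is a zero stratum, iteration lowers the height. If $H_r$ is EG, then by Lemma 1 and $(*)$ an iterate splits into edges of $H_r$, iNps and lower segments. If $H_r$ is periodic, split at its edges.

If $H_r$ consists of hairs, we are left with pieces $E\gamma$ and $E\gamma\,\overline{cE}$, where $\gamma$ is lower. The following claim handles the first kind, and then the second.

**Claim.** *Let $E=[x,v]\subset H_r$ be a hair with lift $h$, suffix $u$ and ray $R$. Let $y\in G_r$ be a vertex beyond $E$ such that every $[v,h^iy]$ has a completely split iterate. Then so does $[x,y]$.*

Say that $y$ *trails* if, for each $i$, we have $v_{k-i}\notin[x,h^ky]$ for all large $k$.

Suppose $y$ does not trail. Then for some $i$ and $k$, the segment $[v_k,h^{k+i}y]$ is completely split and starts in the same direction as the block $[v_k,v_{k+1}]$. The same is true of their iterates, since lifts respect the end directions of terms outside the zero strata. So $[x,v_k]\cdot[v_k,h^{k+i}y]$ is completely split.

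Now suppose $y$ trails. After replacing $y$ by some $h^sy$, all the segments $\sigma_k=[v_{s+k},h^ky]$ are completely split. They begin by running backwards along $R$, through a number of blocks that tends to infinity.

Let $\ell$ be the height of $u$, let $Z$ be the component of $G_\ell$ containing $R$, and let $\bar Z$ be $Z$ with its lower edges collapsed. Let $z_k$ be the last vertex of $\sigma_k$ in $Z$, and let $e_k$ be the next edge, if there is one.

The edge $e_k$ is higher than all earlier edges of $\sigma_k$, and it is not in a zero stratum. So either it begins a term, or it is the reversed hair that ends an exceptional path and has a suffix of height less than $\ell$. If $e_k$ is a reversed hair whose suffix has height greater than $\ell$, then $e_{k+1}$ is lower than $e_k$. After increasing $s$, we may therefore assume that this does not happen for $k=0$. Two possibilities remain.

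(i) For all $k$, the points $z_k$ and $h^kz_0$ have the same image in $\bar Z$. This holds if $e_0$ is absent, is not a reversed hair, or is a reversed hair whose suffix has height less than $\ell$.

(ii) We have $\sigma_0=[v_s,z_0]\cdot\bar E'\cdot\sigma'$, where $E'=[x',z_0]$ is a hair whose suffix has height $\ell$. Let $h'$ and $R'$ be its lift and ray. Then $\sigma_k\cap Z$ is $[v_{s+k},h^kz_0]$ followed by a backward segment of a translate $R'_k$ of $R'$. The lift belonging to $R'_k$ is $h'_k=h^kh'h^{-k}$.

A *mark* is an edge of $H_\ell$ if $H_\ell$ is NEG, and an illegal turn in $H_\ell$ if $H_\ell$ is EG.

*Case 1: $u$ contains a mark.* The number of marks in $[v_{s+k},h^kz_0]$ is bounded. So (ii) holds, and for large $k$ the rays $R$ and $R'_k$ overlap, with the same orientation, in arbitrarily many marks.

The lifts $h$ and $h'_k$ shift the marks of their rays by amounts independent of $k$. In the EG case each mark is the tip of an iNp term, and by Lemma 1(b) two iNps in one segment with the same tip coincide. So for large $k$, the lifts $hh'_k$ and $h'_kh$ agree on the initial direction of an edge or an iNp. By (F1) they are equal, so $h$ commutes with $h'$.

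If $h=h'$, then $[x,x']$ is a Nielsen path with no interior point fixed by $h$, so it is exceptional by Lemma 9. If $h\ne h'$, then the nontrivial element $h'h^{-1}\in F$ preserves $Z$ and fixes $\xi_h$ and $\xi_{h'}$. The two rays then lie in one axis, and their orientations agree, so $\xi_h=\xi_{h'}$. By Lemma 10, $[x,x']$ is again exceptional. In both cases $[x,y]=[x,x']\cdot\sigma'$ is completely split.

*Case 2: $u$ contains no mark.* We show that this case cannot occur. Here $\bar Z$ is a train track with $\lambda>1$, and $R$ is legal in it. Enlarge $\bar Z$ by attaching the translates of $E$ that end in $Z$, giving them length
$$|E|=|u|/(\lambda-1),$$
where $|u|$ is measured in $\bar Z$. In case (ii), if $R'$ is also legal, attach the translates of $E'$ in the same way. Lifts of degree $k$ still stretch every edge injectively by $\lambda^k$, so Lemma 1 applies to the enlarged tree.

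Some vertex $y^\circ$ of this tree trails. In case (i) take $z_0$. In case (ii) take $x'$ if $R'$ is legal. If $R'$ is not legal, take $z_1$, since the backward run along the legal ray $R$ cannot pass an illegal turn of $R'_k$.

By Lemma 1, an iterate of $[x,y^\circ]$ has a splitting that begins with a legal segment or an iNp. In the first case there is an $i$ with $v_k\in[x,h^{k+i}y^\circ]$ for all $k$, so $y^\circ$ does not trail. In the second case we get a Nielsen path in $G_r$ that begins with $E$. By Lemma 9, $E$ is then linear or dihedral linear. So $u$ is a Nielsen path and contains a mark. Both cases are contradictions. ∎

## 8. Verification of the axioms

The tree $K_M$ carries a relative train track representing $\varphi$ and realizing $\mathscr C$. We have already proved (Completely Split), (Linear Edges) and (NEG Nielsen Paths).

**(Filtration) and (Zero Strata).** The chain is maximal, and each $K_j$ is its own core. An intermediate filtration element has core $K_{j-1}$, unless it ends with the lower half of a dihedral pair. The zero strata have the required properties by construction, since later edges are attached only at periodic vertices.

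**(Vertices) and (Periodic Edges).** Periodic edges are added directly to some $K_{j-1}$. Unless they are loops or lie in dihedral pairs, their endpoints are old vertices. By Lemmas 9 and 10, it remains to show that anchors are principal.

The initial direction of a hair rules out both (P1) and (P2). An anchor $p(d)$ has an EG periodic direction, which rules out (P2). It also has three periodic directions, or is an endpoint of an iNp, or has a lower periodic direction, which rules out (P1).

Now let $e$ be a periodic edge outside the dihedral pairs. We must show that it does not lie on a line as in (P2).

Suppose $e$ comes from Case B. At the end of each step, every non-isolated periodic vertex has at least two periodic directions. So an endpoint of $e$ that was not isolated now has three. If both endpoints were isolated, the new component is $T_j$, which is not a line, and again an endpoint has three.

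Suppose $e$ comes from Case A. Its line is fixed pointwise by an attaching lift, which also fixes a direction created at another step. Either that direction is based on the line, or a Nielsen path leads to it from the line. By Lemma 9, in both cases a periodic direction leaves the line.

**(Rotationless).** By Lemma 8 and (F1), it suffices to show that every periodic direction at a principal vertex is good. Let $d$ be a periodic direction at a vertex $x$, and suppose it is not good. Then $d$ lies in a dihedral pair, or $x$ is a vertex of an expanding $T_j$ that is not $T_j$-principal. In either case, $x$ had exactly two periodic directions at the end of the step that created $d$.

Any periodic direction added later at a non-isolated vertex is fixed by an attaching lift. If one were added at $x$, that lift would fix $d$ by Lemma 8, which is impossible. In the EG case, Lemma 9 now gives (P1).

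In the dihedral case, no periodic direction is added anywhere on the line. Otherwise, by the same argument, an attaching lift would fix the line pointwise and centralize its stabilizer, contrary to Case A. This gives (P2). It also shows that the line contains no anchor. So only hairs are attached to it, at its centers, and the $C_2$ vertices keep valence one, as the definition of a dihedral pair requires.

**(EG Nielsen Paths).** Let $\rho=[x,y]$ have EG height $r$, with $G_r=K_j$, and let $a$ be the degree-one lift fixing it. By Proposition 7, step $j$ created no zero strata, and on $T_j$ the lift $a$ factors as
$$T^0\to\dots\to T^N\cong T_j.$$

We lift these folds to forests $X^0=G_r,X^1,\dots,X^N$, all with the same vertices and lower edges. Let $q_n\colon X^n\to G_r$ agree with $a$ on vertices and send edges to segments. We maintain two properties, both true for $n=0$ by $(*)$:

- the legs of $[x,y]$ in $X^n$ start at a common vertex with top edges;
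- the $q_n$-image of each top edge begins and ends with top edges.

Let $n<N$. The legs begin with $E_1\gamma E_3$ and $E_2$, where $|E_1|<|E_2|$, the segment $\gamma$ is lower, and $E_3$ is a top edge. Their tightened $q_n$-images agree up to the tip of $\rho$, and from there both continue with top edges.

Since $a$ factors through $T^{n+1}$, the common part contains $q_n(E_1)$, and hence also the lower segment that follows it. So $q_n(E_2)$ is the tightened image of $E_1\gamma$, followed by a segment that begins with a top edge. Identifying $E_1\gamma$ with the corresponding initial part of $E_2$ is the proper extended fold. It gives $X^{n+1}$ and preserves both properties.

Finally, $q_N$ is a bijection on top edges. On the lower forest it equals $a$, which is onto and bijective on components. Subdivide so that $q_N$ is simplicial, and keep folding adjacent edges with the same image. Such edges are lower and lie in different orbits, so the process stops. The remaining map is an isomorphism.

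This proves the Theorem. ∎
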